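\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\isom}{\overset{\sim}{\rightarrow}}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Sha}{\mathrm{Sha}}

\title{Kato's congruences modulo squares for elliptic curves over number fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what Kato's conjecture on zeta isomorphisms predicts modulo squares. To a two dimensional mod $p$ Galois representation of a number field, rigidified at $p$ and at infinity, we attach a global sign. For a semistable elliptic curve with good reduction above $p$, whose $p$-torsion is ramified at the bad places, we prove that this sign is the Legendre symbol of the Tamagawa product in the Birch and Swinnerton-Dyer formula. This is a number field analogue, on the algebraic side and in rank two, of a theorem of Abdurrahman and Venkatesh. It gives a quadratic reciprocity law for elliptic curves with isomorphic $p$-torsion over any number field. The proof applies Hilbert reciprocity to the values of $\wp'$ at torsion points.
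\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}
\subsection{Introduction}
Kato's conjectures \cite{Ka93} (see also \cite{FK06}) predict canonical trivializations of the determinants of Galois cohomology which commute with every change of coefficient ring. There are local ones, the $\varepsilon$-isomorphisms, and global ones, the zeta isomorphisms. The local conjecture was extended to $(\varphi,\Gamma)$-modules and proved there in rank one by Nakamura \cite{Na17a}. Its rank two case is treated in \cite{Na17b}, \cite{RJ18}, and its consequences for signs of self-dual representations are studied in \cite{BKNO25}. Much less is known about the global conjecture. Over a general number field, the $L$-functions which it concerns are not even known to continue to the relevant points.

Compatibility with change of coefficients implies that two motives with the same mod $p$ representation have congruent $L$-values. For elliptic curves we may replace these values by the ones predicted by Birch and Swinnerton-Dyer. We then get a congruence which does not mention $L$-functions, and which must hold if Kato's conjecture is true. The purpose of this article is to prove it modulo squares, and to express its two sides by a single invariant of the mod $p$ representation.

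Let $p$ be an odd prime and $F$ a number field. Let $E/F$ be a semistable elliptic curve with good reduction above $p$, and let $\omega$ be an invariant differential which is a N\'eron differential at the places above $p$. Put
$$C(E,\omega):=\prod_{v\text{ real}}c_v\cdot\prod_{v\text{ finite}}c_v\,|\omega/\omega_v^{\circ}|_v\in\mathbb{Q}_{>0}.$$
Here $c_v$ is the number of components of $E(F_v)$ for real $v$ and the Tamagawa number for finite $v$, and $\omega^{\circ}_v$ is a N\'eron differential at $v$. If $\Sha(E/F)$ is finite, put
$$B(E,\omega):=C(E,\omega)\cdot\frac{|\Sha(E/F)|}{|E(F)_{\mathrm{tor}}|^2}.$$
This is the conjectural value of the leading coefficient of $L(E,s)$ at $s=1$, divided by the regulator and by $|d_F|^{-1/2}\prod_{v|\infty}\Omega_v$. The period $\Omega_v$ is the least positive real period of $\omega$ for real $v$, and twice the covolume of the period lattice for complex $v$. By \cite{Ca62}, the ratio $B(E,\omega)/C(E,\omega)$ is a square.

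Let $(E',\omega')$ be a second such pair, and let $\iota:E[p]\isom E'[p]$ be an isomorphism of Galois modules which extends to the finite flat models above $p$. It has a determinant $a(\iota)\in\mathbb{F}_p^{\times}$ on the archimedean points and a determinant $b(\iota)\in\mathbb{F}_p^{\times}$ on the differentials at $p$; see \S3.2. In the simplest situation, Kato's conjecture takes the following form (see Remark \ref{katorem}).

\begin{conjecture}\label{kato}
Assume that $p$ is unramified in $F$, that both Tate-Shafarevich groups are finite, and that both $p$-Selmer groups vanish. Assume that $E[p]$ is ramified at each place where $E$ or $E'$ has bad reduction, and that $E(F_v)[p]=0$ at these places and above $p$. Then
$$b(\iota)\cdot B(E',\omega')\equiv a(\iota)\cdot B(E,\omega)\pmod p.$$
\end{conjecture}

In \S3 we define a sign $\CS(\mathcal{V})\in\{\pm1\}$ for each \emph{framed representation} $\mathcal{V}$. This is a two dimensional symplectic $\mathbb{F}_p$-representation of $G_F$, together with a finite flat model and a cotangent vector at each place above $p$, and an invariant vector at each real place. The definition uses only Hilbert symbols in the fields generated by the vectors of the representation. A pair $(E,\omega)$ gives a framed representation $\mathcal{V}_p(E,\omega)$. Our main theorem is the following.

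\begin{thm}\label{main}$(\mathrm{Theorem}\ \ref{mainthm})$
If $E[p]$ is ramified at every place of bad reduction of $E$, then
$$\leg{C(E,\omega)}=\CS(\mathcal{V}_p(E,\omega)).$$
\end{thm}

The ramification hypothesis is removed in Theorem \ref{mainthm}, by an explicit change in the Tamagawa numbers. Since the right hand side depends only on the framed representation, we obtain a reciprocity law.

\begin{corollary}\label{maincor}$(\mathrm{Corollaries}\ \ref{recip},\ \ref{katocor})$
Assume that $E[p]$ is ramified at each place where $E$ or $E'$ has bad reduction, and that $\iota$ preserves the Weil pairings. Then
$$\leg{b(\iota)\,C(E',\omega')}=\leg{a(\iota)\,C(E,\omega)}.$$
In particular, for such $\iota$, Conjecture $\ref{kato}$ holds in $\mathbb{F}_p^{\times}/\mathbb{F}_p^{\times2}$, and it holds as stated when $p=3$.
\end{corollary}

The displayed formulas need no modularity, no hypothesis on $F$, and no hypothesis on the Mordell-Weil or Tate-Shafarevich groups.

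\begin{rem}
The closest earlier result is that of Abdurrahman and Venkatesh \cite{AV23}. For a symplectic local system on a curve over a finite field, under some hypotheses, they express the square class of the central $L$-value by a characteristic class of degree three. The idea that such a formula should exist over number fields is also theirs. Our sign is an explicit form of that class in rank two (see the appendix). Evaluating a degree three class on a number ring by means of local trivializations is the idea of Kim's arithmetic Chern-Simons theory \cite{Ki15}, whence the notation $\CS$.

For $F=\mathbb{Q}$, congruences between the actual $L$-values go back to the theory of modular symbols; see \cite{Va99}. The behaviour of Tamagawa numbers at split multiplicative places is the local criterion of Kraus and Oesterl\'e \cite{KO92}. The use of odd elliptic functions together with Gauss's lemma goes back to Eisenstein \cite{Ei45}; see also \cite{HV97}.
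\end{rem}

\begin{rem}
The result falls well short of Kato's conjecture. It constructs no zeta isomorphism, it sees only square classes, and it concerns $L$-values only through the Birch and Swinnerton-Dyer conjecture. We treat neither additive reduction nor abelian varieties of higher dimension. The proof uses an odd function which has no zero or pole at the nonzero points of odd order, in any characteristic, and we know such a function only in dimension one. Conjecture \ref{newform} states what we expect for other newforms; we do not prove it.
\end{rem}

\subsection{Structure of the paper}
In \S2 we introduce odd functions on a Galois module and attach local signs to them. In \S3 we multiply these signs to define $\CS(\mathcal{V})$, determine its dependence on the framing, state the main theorem, and deduce the corollaries. In \S4 we prove the main theorem, by computing the local signs of the odd function $\wp'$ at every place. The appendix compares $\CS(\mathcal{V})$ with a class in the cohomology of $\mathrm{SL}_2(\mathbb{F}_p)$. It is not used in the proof.

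\subsection{Notation}
Throughout, $p$ is an odd prime, $p^*:=(-1)^{(p-1)/2}p$, and $H_p:=\{1,\dots,(p-1)/2\}$. The Legendre symbol $\leg{x}$ is defined for $x$ in $\mathbb{F}_p^{\times}$ or $\mathbb{Z}_p^{\times}$. Gauss's lemma says that
$$\leg{a}=(-1)^{|\{j\in H_p\,:\,aj\bmod p\,\notin\,H_p\}|}.$$
For a field $K$, we write $G_K$ for its absolute Galois group. If $K$ is a local field of characteristic zero, $(\ ,\ )_K$ is the quadratic Hilbert symbol. If $K$ is nonarchimedean, $I_K$ is the inertia group and $v_K$ is the normalized valuation, extended to $\overline{K}$. The field $F$ has $r_1$ real and $r_2$ complex places. For a finite place $v$, the residue field $k_v$ has $q_v$ elements, and $|x|_v:=q_v^{-v(x)}$.

The Weil pairing $e$ is normalized so that $e(\zeta,q^{1/p})=\zeta$ for $\zeta\in\mu_p$ on the Tate curve $\mathbb{G}_m/q^{\mathbb{Z}}$. Equivalently, $e(1/p,\tau/p)=\exp(2\pi i/p)$ on $\mathbb{C}/(\mathbb{Z}+\mathbb{Z}\tau)$ when $\mathrm{Im}\,\tau>0$.

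\section{Odd functions and local signs}

\subsection{Odd functions}
Let $K$ be a field of characteristic zero. By a \emph{symplectic representation} we mean a two dimensional $\mathbb{F}_p$-representation $V$ of $G_K$ with a perfect alternating $G_K$-equivariant pairing $e:V\times V\rightarrow\mu_p$. Its determinant is the mod $p$ cyclotomic character.

\begin{defn}
An \emph{odd function} on $V$ over $K$ is a $G_K$-equivariant map $\psi:V\setminus\{0\}\rightarrow\overline{K}^{\times}$ such that $\psi(-P)=-\psi(P)$.
\end{defn}

Let $Z_K(V)$ be the set of orbits of $G_K\times\{\pm1\}$ on $V\setminus\{0\}$. For each $z\in Z_K(V)$, choose a representative $P_z$, and let $K_z$ be the fixed field of the stabilizer of the set $\{\pm P_z\}$. The extension $K(P_z)/K_z$ has degree one or two. We call $z$ \emph{inert} in the second case, that is, when some element of $G_K$ sends $P_z$ to $-P_z$.

To give an odd function is to give, for each $z$, an element $\psi(P_z)\in K(P_z)^{\times}$, whose trace to $K_z$ is zero if $z$ is inert. Hence odd functions exist. If $\psi,\psi'$ are odd functions, then $\psi(P_z)^2$ and $\psi(P_z)/\psi'(P_z)$ lie in $K_z^{\times}$, and $K(P_z)=K_z(\psi(P_z))$.

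For the rest of \S2, let $K$ be a local field.

\begin{defn}
For odd functions $\psi,\psi'$ we put
$$\langle\psi,\psi'\rangle_K:=\prod_{z\in Z_K(V)}\left(\frac{\psi(P_z)}{\psi'(P_z)},\ \psi(P_z)^2\right)_{K_z}\in\{\pm1\}.$$
\end{defn}

The factor at $z$ is the value at $\psi(P_z)/\psi'(P_z)$ of the norm residue character of $K(P_z)/K_z$. This character does not depend on $\psi$, so
\begin{equation}\label{cocycle}
\langle\psi,\psi'\rangle_K\cdot\langle\psi',\psi''\rangle_K=\langle\psi,\psi''\rangle_K.
\end{equation}

\begin{lemma}\label{scalar}
For $c\in K^{\times}$, we have $\langle c\psi,\psi\rangle_K=(c,p^*)_K$.
\end{lemma}
\begin{proof}
Let $H\subseteq V\setminus\{0\}$ contain exactly one element of each pair $\{\pm P\}$, and put $D:=\prod_{P\in H}\psi(P)$. By the projection formula for the Hilbert symbol,
$$\langle c\psi,\psi\rangle_K=\Big(c,\ \prod_z\mathrm{N}_{K_z/K}(\psi(P_z)^2)\Big)_K=(c,D^2)_K.$$
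An element $g\in G_K$ multiplies $D$ by $\nu(g):=(-1)^{|\{P\in H\,:\,gP\notin H\}|}$. The same formula defines a character $\nu$ of $\mathrm{GL}(V)$, namely the sign of the permutation of $V\setminus\{0\}$. It is trivial on $\mathrm{SL}(V)$, which is generated by elements of order $p$.

Identify $V$ with $\mathbb{F}_p^2$ and take
$$H=\{(x,y):y\in H_p\}\cup\{(x,0):x\in H_p\}.$$
Gauss's lemma gives $\nu(\mathrm{diag}(a,1))=\leg{a}$. Therefore $\nu(g)=\leg{\det g}$. On $G_K$ this is the character of $K(\sqrt{p^*})/K$, so $D^2\in p^*K^{\times2}$.
\end{proof}

We shall use two standard values of this symbol. If $K$ is nonarchimedean and its residue field has order $q$ prime to $p$, then $K(\sqrt{p^*})\subseteq K(\mu_p)$ is unramified over $K$, and
\begin{equation}\label{awayp}
(c,p^*)_K=\leg{q}^{v_K(c)}.
\end{equation}
If $K$ is a finite extension of $\mathbb{Q}_p$ and $c\in\mathcal{O}_K^{\times}$, then
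\begin{equation}\label{atp}
(c,p^*)_K=(\mathrm{N}_{K/\mathbb{Q}_p}c,\,p^*)_{\mathbb{Q}_p}=\leg{\mathrm{N}_{K/\mathbb{Q}_p}c}.
\end{equation}

\subsection{Local signs}
For each type of local field we now define a sign $s_K(\psi)$, depending on some additional data. In every case it will satisfy
\begin{equation}\label{equiv}
s_K(\psi)=\langle\psi,\psi'\rangle_K\cdot s_K(\psi').
\end{equation}

\subsubsection{Residue characteristic different from $p$}
The residue characteristic may be $2$. Assume that $I_K$ acts unipotently on $V$. Then no element of $I_K$ sends a nonzero vector to its negative, so each $K(P_z)/K_z$ is unramified. In particular $v_{K_z}(\psi(P_z))$ is an integer. Put
$$n_K(\psi):=\sum_{z\text{ inert}}v_{K_z}(\psi(P_z)).$$
The norm residue character of an unramified quadratic extension is the parity of the valuation. Hence
$$\langle\psi,\psi'\rangle_K=(-1)^{n_K(\psi)-n_K(\psi')}.$$

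Suppose that $V$ is ramified. Let $\kappa:I_K\rightarrow\mu_p$ be the Kummer character $\sigma\mapsto\sigma(\pi^{1/p})/\pi^{1/p}$ of a uniformizer $\pi$. The action of $I_K$ factors through $\kappa$, and gives an equivariant isomorphism $(V/V^{I_K})\otimes\mu_p\isom V^{I_K}$. Since $\det V\cong\mu_p$, Frobenius acts on $V/V^{I_K}$ by $+1$ or $-1$. We call $V$ \emph{split} or \emph{nonsplit} accordingly.

For $P\notin V^{I_K}$ there is a unique $m\in\mathbb{F}_p^{\times}$ such that
$$e(\sigma P,P)=\kappa(\sigma)^m\qquad(\sigma\in I_K).$$
Changing $P$ multiplies $m$ by a square.

\begin{defn}\label{defl}
Define $t_K(V)\in\mathbb{F}_p^{\times}/\mathbb{F}_p^{\times2}$ to be $1$, $m$ or $2$, according as $V$ is unramified, ramified and split, or ramified and nonsplit. We put
$$s_K(\psi):=\leg{t_K(V)}(-1)^{n_K(\psi)}.$$
\end{defn}

\subsubsection{Residue characteristic $p$}
Let $k$ be the residue field of $K$. Suppose given a finite flat group scheme $\mathcal{G}/\mathcal{O}_K$ with generic fibre $V$, whose special fibre has a one dimensional cotangent space at the origin. Suppose also given a basis $\overline{\omega}$ of this space. Let $\mathcal{G}^0$ be the identity component and $V^0\subseteq V$ its group of $\overline{K}$-points.

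By Nakayama's lemma, the augmentation ideal of the local ring $\mathcal{O}(\mathcal{G}^0)$ is generated by any of its elements $t$ whose differential on the special fibre is $\overline{\omega}$. Replacing $t$ by $(t-[-1]^*t)/2$, we may assume that $t$ is odd. Such a generator does not vanish on $V^0\setminus\{0\}$. We call an odd function $\tau$ \emph{adapted} if it agrees with such a $t$ on $V^0\setminus\{0\}$ and takes unit values on $V\setminus V^0$.

\begin{lemma}\label{adapted}
Adapted odd functions exist. Let $\psi,\psi'$ be odd functions such that $\psi(P_z)/\psi'(P_z)$ is a square in $K_z$ when $P_z\in V^0$, and is a unit when $P_z\notin V^0$. Then $\langle\psi,\psi'\rangle_K=1$. This applies to any two adapted functions.
\end{lemma}
\begin{proof}
The group $I_K$ acts trivially on $V/V^0$. Hence $K(P_z)/K_z$ is unramified when $P_z\notin V^0$. For such $z$, the value of an odd function can be made a unit by multiplying it by an element of $K_z^{\times}$, which proves existence. For such $z$, every unit of $K_z$ is a norm from $K(P_z)$, which proves the second assertion.

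Two generators $t,t'$ as above satisfy $t=gt'$, where $g\in\mathcal{O}(\mathcal{G}^0)$ is congruent to $1$ modulo the maximal ideal. So $t(P_z)/t'(P_z)$ is a principal unit of $K_z$. It is a square since $p$ is odd.
\end{proof}

\begin{defn}\label{defp}
We put $s_K(\psi):=\langle\psi,\tau\rangle_K$, where $\tau$ is any adapted odd function.
\end{defn}

This is well defined and satisfies (\ref{equiv}), by Lemma \ref{adapted} and (\ref{cocycle}).

\subsubsection{Archimedean fields}
Let $K=\mathbb{R}$. Complex conjugation has determinant $-1$ on $V$, so its eigenspaces $V^+$ and $V^-$ are lines. Suppose given a basis $\gamma$ of $V^+$, and let $\gamma^-\in V^-$ be the vector with $e(\gamma,\gamma^-)=\exp(2\pi i/p)$. The inert orbits are represented by the vectors $j\gamma^-$ for $j\in H_p$, and an odd function is purely imaginary on them.

\begin{defn}\label{definf}
We put
$$s_{\mathbb{R}}(\psi):=\prod_{j\in H_p}\mathrm{sgn}\,\mathrm{Im}\,\psi(j\gamma^-),\qquad s_{\mathbb{C}}(\psi):=1.$$
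\end{defn}

Replacing $i$ by $-i$ changes the signs of both $\gamma^-$ and $\mathrm{Im}$, so it does not change $s_{\mathbb{R}}(\psi)$. The relation (\ref{equiv}) holds because the norm residue character of $\mathbb{C}/\mathbb{R}$ is the sign.

\section{The sign of a framed representation}

\subsection{Definition of the sign}

\begin{defn}
A \emph{framed representation} $\mathcal{V}$ over $F$ consists of the following data:
\begin{itemize}
\item[(i)] a symplectic representation $(V,e)$ of $G_F$, on which the inertia group at each finite place $v\nmid p$ acts unipotently;
\item[(ii)] for each $v|p$, a finite flat model $\mathcal{G}_v$ of $V$ over $\mathcal{O}_{F_v}$ and a basis $\overline{\omega}_v$ of the cotangent space of its special fibre, which is assumed to be one dimensional;
\item[(iii)] for each real place $v$, a basis $\gamma_v$ of $V^{G_{F_v}}$.
\end{itemize}
\end{defn}

An odd function $\psi$ over $F$ is also an odd function over each $F_v$. So \S2.2 gives signs $s_v(\psi):=s_{F_v}(\psi)$. For almost all $v$, the representation is unramified and $\psi$ takes unit values, and then $s_v(\psi)=1$.

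\begin{prop}\label{indep}
The product
$$\CS(\mathcal{V}):=\prod_vs_v(\psi)$$
does not depend on the odd function $\psi$ over $F$.
\end{prop}
\begin{proof}
Let $z\in Z_F(V)$. The orbits of $G_{F_v}\times\{\pm1\}$ contained in $z$ correspond to the places $w$ of $F_z$ above $v$, and the associated fields are the completions $F_{z,w}$. By (\ref{equiv}), the ratio of the products for $\psi$ and $\psi'$ is therefore
$$\prod_{z\in Z_F(V)}\ \prod_w\left(\frac{\psi(P_z)}{\psi'(P_z)},\ \psi(P_z)^2\right)_{F_{z,w}},$$
where $w$ runs over all the places of $F_z$. Each inner product is $1$ by Hilbert reciprocity.
\end{proof}

Let $n(V)$ be the number of finite places $v\nmid p$ at which $V$ is ramified and split. For $v|p$ and $b\in k_v^{\times}$, let $\mathrm{N}_v(b)\in\mathbb{F}_p^{\times}$ be the reduction of the norm to $\mathbb{Q}_p$ of any lift of $b$ to $\mathcal{O}_{F_v}$.

\begin{prop}\label{change}
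Let $\mathcal{V}'$ be obtained from $\mathcal{V}$ by replacing $e$ by $e^{\delta}$, $\gamma_v$ by $a_v\gamma_v$, and $\overline{\omega}_v$ by $b_v\overline{\omega}_v$, where $\delta,a_v\in\mathbb{F}_p^{\times}$ and $b_v\in k_v^{\times}$. Then
$$\CS(\mathcal{V}')=\leg{\delta}^{r_1+n(V)}\prod_{v\ \mathrm{real}}\leg{a_v}\prod_{v|p}\leg{\mathrm{N}_v(b_v)}\cdot\CS(\mathcal{V}).$$
\end{prop}
\begin{proof}
We use the same $\psi$ for both and compare the local signs.

At a finite place $v\nmid p$, only $t_{F_v}(V)$ can change. It is multiplied by $\delta$ if $V$ is ramified and split at $v$, and is unchanged otherwise.

At a real place, $\gamma^-$ is replaced by $(\delta a_v)^{-1}\gamma^-$. Since $\psi$ is odd, Gauss's lemma shows that $s_v(\psi)$ is multiplied by $\leg{\delta a_v}$.

At a place above $p$, multiplying a function adapted to $\overline{\omega}_v$ by a lift of $b_v$ gives a function adapted to $b_v\overline{\omega}_v$. By Lemma \ref{scalar} and (\ref{atp}), the sign $s_v(\psi)$ is multiplied by $\leg{\mathrm{N}_v(b_v)}$.
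\end{proof}

\subsection{Statement of the main theorem}
Let $(E,\omega)$ be as in \S1.1. Thus $E/F$ is semistable with good reduction above $p$, and $\omega$ is a N\'eron differential above $p$. We define $\mathcal{V}_p(E,\omega)$ as follows.
\begin{itemize}
\item[(i)] The representation is $E[p]$ with its Weil pairing.
\item[(ii)] For $v|p$, the model $\mathcal{G}_v$ is the $p$-torsion of the smooth model of $E$. The differential of $[p]$ vanishes on the special fibre, so $\mathcal{G}_v$ and the smooth model have the same cotangent space there. We let $\overline{\omega}_v$ be the reduction of $\omega$.
\item[(iii)] For real $v$, write $E(\mathbb{C})=\mathbb{C}/\Lambda_v$ with $\omega=dz$. We let $\gamma_v$ be the class of $\Omega_v/p$, where $\Omega_v$ is the positive generator of $\Lambda_v\cap\mathbb{R}$.
\end{itemize}

At a place $v$ of bad reduction, let $d_v$ be the valuation of the minimal discriminant. Recall that $E[p]$ is ramified at $v$ if and only if $p\nmid d_v$. If the reduction is split, then $c_v=d_v$. If it is nonsplit, then $c_v$ is $1$ or $2$ according as $d_v$ is odd or even. For these facts and for the Tate curve, see Chapters IV and V of \cite{Si94}. For finite $v$ put
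$$c_v^*:=\begin{cases}1&\text{if the reduction is split multiplicative and }p\,|\,d_v,\\
2c_v&\text{if the reduction is nonsplit multiplicative and }p\,|\,d_v,\\
c_v&\text{otherwise,}\end{cases}$$
and put
$$C^*(E,\omega):=\prod_{v\text{ real}}c_v\cdot\prod_{v\text{ finite}}c_v^*\,|\omega/\omega^{\circ}_v|_v.$$
This is a $p$-adic unit. It equals $C(E,\omega)$ if $E[p]$ is ramified at every bad place.

\begin{thm}\label{mainthm}
For every pair $(E,\omega)$ as above, we have
$$\leg{C^*(E,\omega)}=\CS(\mathcal{V}_p(E,\omega)).$$
\end{thm}

The proof is given in \S4. We first derive the consequences.

Let $(E',\omega')$ be a second pair. Let $\iota:E[p]\isom E'[p]$ be a $G_F$-isomorphism which extends to an isomorphism $\mathcal{G}_v\isom\mathcal{G}'_v$ for each $v|p$. By \cite{Ra74}, the extension exists automatically if the ramification indices of $F$ above $p$ are less than $p-1$. Define $\delta$, $a_v$ and $b_v$ by
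$$e'(\iota P,\iota Q)=e(P,Q)^{\delta},\qquad\iota(\gamma_v)=a_v\gamma_v',\qquad\iota^*\overline{\omega}'_v=b_v\overline{\omega}_v.$$
At a complex place, $\delta$ is the determinant of $\iota$ with respect to oriented bases of the period lattices. Accordingly we put
$$a(\iota):=\delta^{r_2}\prod_{v\text{ real}}a_v,\qquad b(\iota):=\prod_{v|p}\mathrm{N}_v(b_v),\qquad r:=r_1+r_2+n(E[p]).$$
If $E[p]$ is ramified at every bad place, then $n(E[p])$ is the number of places of split multiplicative reduction, and $(-1)^r$ is the global root number of $E/F$.

\begin{corollary}\label{recip}
We have
$$\leg{b(\iota)\,C^*(E',\omega')}=\leg{\delta}^{r}\leg{a(\iota)\,C^*(E,\omega)}.$$
\end{corollary}
\begin{proof}
Transport $\mathcal{V}_p(E',\omega')$ to $E[p]$ by $\iota$. The result has pairing $e^{\delta}$, real vectors $a_v^{-1}\gamma_v$, and cotangent vectors $b_v\overline{\omega}_v$. Apply Proposition \ref{change}, and apply Theorem \ref{mainthm} to both curves.
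\end{proof}

\begin{corollary}\label{katocor}
In Conjecture $\ref{kato}$, assume that $\delta$ is a square or that $E/F$ has root number $+1$. Then the two sides of the conjecture are $p$-adic units whose ratio is a square modulo $p$. If $p=3$, they are congruent.
\end{corollary}
\begin{proof}
The hypotheses give $C^*=C$ for both curves, and $\leg{\delta}^r=1$. The vanishing of the $p$-Selmer groups implies that the torsion subgroups and the Tate-Shafarevich groups have order prime to $p$. By \cite{Ca62}, the ratio $B/C$ is thus the square of a $p$-adic unit for both curves. The first assertion now follows from Corollary \ref{recip}, and the second from $\mathbb{F}_3^{\times2}=\{1\}$.
\end{proof}

\begin{rem}\label{katorem}
We indicate how Conjecture \ref{kato} arises from \cite{Ka93}; this is not used in any proof. Under its hypotheses, Poitou-Tate duality identifies the global fundamental line of $T=T_pE$ with
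$${\det}_{\mathbb{Z}_p}\Big(\bigoplus_{v|p}\mathrm{H}^1_f(F_v,T)\Big)^{-1}\otimes{\det}_{\mathbb{Z}_p}\Big(\bigoplus_{v|\infty}T^{G_{F_v}}\Big).$$
The differential $\omega$, through the exponential map, and the period lattices give a basis of this line. The conjectural zeta element is this basis times $B(E,\omega)$, times normalized Euler factors whose reductions are the same for $E$ and $E'$. Modulo $p$, the map $\iota$ sends the basis for $E$ to $a(\iota)/b(\iota)$ times the basis for $E'$. Conjecture \ref{kato} says that the two zeta elements have the same reduction.
\end{rem}

The sign $\CS(\mathcal{V})$ is defined whether or not $\mathcal{V}$ comes from an elliptic curve. This allows us to state a precise analogue over $\mathbb{Q}$ of the formula of \cite{AV23}.

Let $f$ be a newform of weight two on $\Gamma_0(N)$, with $N$ squarefree and prime to $p$. Let $\mathcal{O}\subseteq\mathbb{R}$ be the ring of integers of its coefficient field, and let $A/\mathbb{Q}$ be an associated abelian variety with an action of $\mathcal{O}$. Let $\lambda$ be a prime of $\mathcal{O}$ with completion $\mathbb{Z}_p$, such that $A[\lambda]$ is irreducible and is ramified at each prime dividing $N$. After localizing at $\lambda$, choose generators $\omega$ of the module of N\'eron differentials and $\gamma$ of $\mathrm{H}_1(A(\mathbb{C}),\mathbb{Z})^+$. Let $\Omega$ be the integral over $\gamma$ of the component of $\omega$ belonging to the given embedding of $\mathcal{O}$. The $\lambda$-torsion of the N\'eron model, the reduction of $\omega$, the $\lambda$-component of $\gamma/p$, and a choice of symplectic pairing make $A[\lambda]$ a framed representation $\mathcal{V}$.

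\begin{conjecture}\label{newform}
If $L(f,1)/\Omega$ is a $\lambda$-adic unit, then its Legendre symbol modulo $\lambda$ is $\CS(\mathcal{V})$.
\end{conjecture}

For $\mathcal{O}=\mathbb{Z}$, this follows from Theorem \ref{mainthm} and the Birch and Swinnerton-Dyer formula for $A$.

\section{The case of elliptic curves}

\subsection{The odd function of an elliptic curve}
Let $E$ be an elliptic curve over a field $K$ of characteristic zero, with an invariant differential $\omega\neq0$. Choose a Weierstrass equation
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$$
for which $\omega=dx/(2y+a_1x+a_3)$, and put
$$\psi_{\omega}:=dx/\omega=2y+a_1x+a_3.$$
The differential $\omega$ determines $x$ up to an additive constant, so $\psi_{\omega}$ depends only on $\omega$. Moreover
\begin{equation}\label{weight}
\psi_{c\omega}=c^{-3}\psi_{\omega}\qquad(c\in K^{\times}).
\end{equation}
We have $\psi_{\omega}(P)=y(P)-y(-P)$. So $\psi_{\omega}$ is odd, and vanishes only at the points of order two. Its restriction to $E[p]\setminus\{0\}$ is therefore an odd function in the sense of \S2. By Proposition \ref{indep}, we may use it to compute $\CS(\mathcal{V}_p(E,\omega))$.

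\subsection{Calculation of the local signs}

\subsubsection{Finite places not above $p$}

\begin{prop}\label{locl}
For each finite place $v\nmid p$, we have
$$s_v(\psi_{\omega})=\leg{c_v^*\,|\omega/\omega^{\circ}_v|_v}.$$
\end{prop}
\begin{proof}
Put $K:=F_v$ and $V:=E[p]$. By (\ref{weight}), (\ref{equiv}), Lemma \ref{scalar} and (\ref{awayp}), replacing $\omega$ by $c\omega$ multiplies both sides by $\leg{q_v}^{v(c)}$. So we may assume that $\omega$ comes from a minimal Weierstrass equation. Write $\psi:=\psi_{\omega}$.

Suppose that the reduction is good. A nonzero $P\in V$ reduces to a point $\overline{P}$ of order $p$. Hence $x(P)$ and $y(P)$ are integral, and $\overline{P}\neq-\overline{P}$. So $\psi(P)=y(P)-y(-P)$ is a unit. Thus $n_K(\psi)=0$ and $t_K(V)=1$, and both sides are $1$.

Suppose that the reduction is multiplicative, and put $d:=d_v$. Over an unramified extension of degree at most two, $E$ becomes the Tate curve $\mathbb{G}_m/q^{\mathbb{Z}}$ with $v_K(q)=d$, and $\omega$ becomes a unit multiple of $du/u$. Up to an additive constant, the $x$-coordinate of the Tate curve is $\sum_{n\in\mathbb{Z}}q^nu/(1-q^nu)^2$. Applying $u\frac{d}{du}$, we see that $\psi$ is a unit multiple of
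$$\sum_{n\in\mathbb{Z}}\frac{q^nu(1+q^nu)}{(1-q^nu)^3}.$$
Every nonzero point of $V$ is represented, up to sign, by $u=\zeta\neq1$ or by $u=\zeta q^{j/p}$, with $\zeta\in\mu_p$ and $j\in H_p$. In both cases the term $n=0$ has strictly smaller valuation than all the others. For $\zeta\neq1$, both $1-\zeta$ and $1+\zeta=(1-\zeta^2)/(1-\zeta)$ are units. We obtain
\begin{equation}\label{val}
v_K(\psi(\zeta))=0,\qquad v_K(\psi(\zeta q^{j/p}))=\frac{jd}{p}.
\end{equation}
Let $W\subseteq V$ be the Galois stable line which corresponds to $\mu_p$. By (\ref{val}), the orbits contained in $W$ do not contribute to $n_K(\psi)$.

Assume first that the reduction is split. Then $G_K$ acts trivially on $V/W$, so no orbit outside $W$ is inert, and $n_K(\psi)=0$. If $p\,|\,d$, then $t_K(V)=1=c_v^*$. If $p\nmid d$, then $V$ is ramified and split. For $P=q^{1/p}$ and $\sigma\in I_K$ we have
$$e(\sigma P,P)=e(\kappa(\sigma)^d,q^{1/p})=\kappa(\sigma)^d,$$
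so $t_K(V)=d=c_v^*$. This proves the proposition in the split case.

Assume now that the reduction is nonsplit. Then $G_K$ acts on $V/W$ through the unramified quadratic character $\eta$. For $j\in H_p$, let $Z_j\subseteq Z_K(V)$ be the set of orbits of the points $\pm(\zeta q^{j/p})$ with $\zeta\in\mu_p$. These points form $p$ pairs $\{\pm P\}$. Hence
$$\sum_{z\in Z_j}e_zf_z=p,$$
where $e_z$ and $f_z$ are the ramification index and residue degree of $K_z/K$.

An element $\sigma\in G_{K_z}$ sends $P_z$ to $\pm P_z$, and the image in $V/W$ shows that the sign is $\eta(\sigma)$. So $z\in Z_j$ is inert if and only if $f_z$ is odd. By (\ref{val}), the integer $v_{K_z}(\psi(P_z))=e_zjd/p$ has the parity of $e_zjd$. Therefore
$$n_K(\psi)\equiv\sum_{j\in H_p}\sum_{z\in Z_j}e_zf_z\,jd\equiv d\sum_{j\in H_p}j=d\cdot\frac{p^2-1}{8}\pmod2.$$
It follows that
$$(-1)^{n_K(\psi)}=\leg{2}^d=\leg{2c_v}.$$
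If $p\,|\,d$, then $t_K(V)=1$ and $c_v^*=2c_v$. If $p\nmid d$, then $t_K(V)=2$ and $c_v^*=c_v$. In both cases $s_v(\psi)=\leg{c_v^*}$.
\end{proof}

\subsubsection{Places above $p$}

\begin{prop}\label{locp}
For each $v|p$, we have
$$s_v(\psi_{\omega})=\leg{-2}^{[F_v:\mathbb{Q}_p]}.$$
\end{prop}
\begin{proof}
Put $K:=F_v$. Since $p$ is odd, the smooth model has an equation over $\mathcal{O}_K$ with $a_1=a_3=0$ and $\omega=dx/2y$. Then $\psi_{\omega}=2y$. The function $t:=-x/y$ is an odd parameter of the formal group, and
$$\omega=(1+\cdots)\,dt,\qquad y=-t^{-3}h(t^2)\quad\text{with }h\in1+X\mathcal{O}_K[[X]].$$
The restriction of $t$ to $\mathcal{G}_v^0$ is an odd generator of the augmentation ideal, with differential $\overline{\omega}_v$. So there is an adapted function $\tau$ which agrees with $t$ on $V^0\setminus\{0\}$.

If $P_z\in V^0$, then
$$\frac{\psi_{\omega}(P_z)}{-2\tau(P_z)}=\big(t(P_z)^2\big)^{-2}\,h(t(P_z)^2).$$
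This is a square in $K_z$, because $t(P_z)^2$ lies in the maximal ideal of $\mathcal{O}_{K_z}$. If $P_z\notin V^0$, then $P_z$ reduces to a point of order $p$. So $\psi_{\omega}(P_z)$ is a unit, as in the proof of Proposition \ref{locl}.

Lemma \ref{adapted} now gives $\langle\psi_{\omega},-2\tau\rangle_K=1$. By (\ref{cocycle}) and Lemma \ref{scalar},
$$s_v(\psi_{\omega})=\langle-2\tau,\tau\rangle_K=(-2,p^*)_K,$$
and we conclude by (\ref{atp}).
\end{proof}

\subsubsection{Real places}

\begin{prop}\label{locinf}
For each real place $v$, we have
$$s_v(\psi_{\omega})=\leg{-2c_v}.$$
\end{prop}
\begin{proof}
On $\mathbb{C}/\Lambda_v$ we have $\psi_{\omega}=\wp'(z)$. Write $\Lambda_v\cap i\mathbb{R}=\mathbb{Z}\cdot i\Omega^-$ with $\Omega^->0$. For $0<y<\Omega^-/2$ we have $2iy\notin\Lambda_v$, so $\wp'(iy)$ is finite and nonzero. It is purely imaginary, and it is asymptotic to $-2(iy)^{-3}=-2i/y^3$ as $y\rightarrow0$. Hence $\mathrm{Im}\,\wp'(iy)<0$ on the whole interval. If $Q\in E[p]$ is the class of $-i\Omega^-/p$, we get
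$$\mathrm{Im}\,\psi_{\omega}(jQ)>0\qquad(j\in H_p).$$

The index of $\mathbb{Z}\Omega_v+\mathbb{Z}i\Omega^-$ in $\Lambda_v$ is $1$ if $E(F_v)$ has two components, and $2$ otherwise. That is, the index is $2/c_v$. By our normalization of the Weil pairing,
$$e(\gamma_v,Q)=\exp(2\pi i/p)^{-2/c_v}.$$
Thus $\gamma_v^-=-(c_v/2)\,Q$. Gauss's lemma gives
$$s_v(\psi_{\omega})=\leg{-c_v/2}=\leg{-2c_v}.\qedhere$$
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem $\ref{mainthm}$]
At a place $v|p$ we have $c_v^*|\omega/\omega_v^{\circ}|_v=1$, and the complex places contribute $1$ to $\CS$. Multiplying the formulas of Propositions \ref{locl}, \ref{locp} and \ref{locinf}, we obtain
$$\CS(\mathcal{V}_p(E,\omega))=\prod_vs_v(\psi_{\omega})=\leg{-2}^{[F:\mathbb{Q}]+r_1}\leg{C^*(E,\omega)}.$$
The exponent $[F:\mathbb{Q}]+r_1=2(r_1+r_2)$ is even, which proves the theorem.
\end{proof}

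\section{Appendix: The sign as a characteristic class}

Let $G:=\mathrm{SL}_2(\mathbb{F}_p)$. It acts transitively on $(\mathbb{F}_p^2\setminus\{0\})/\{\pm1\}$. The stabilizer of a point is $H=\{\pm1\}\times U$, with $U$ of order $p$. Let $\epsilon\in\mathrm{H}^1(H,\mathbb{Z}/2)$ be the nontrivial character, and put
$$c:=\mathrm{cores}_H^G(\epsilon^3)\in\mathrm{H}^3(G,\mathbb{Z}/2).$$

\begin{prop}\label{class}
The class $c$ is the unique nonzero element of $\mathrm{H}^3(G,\mathbb{Z}/2)$.
\end{prop}
\begin{proof}
The Sylow $2$-subgroups of $G$ are generalized quaternion, and the $2$-primary Tate cohomology of $G$ has period four (see Chapter VI of \cite{Br82}). Cup product with a periodicity class identifies $\widehat{\mathrm{H}}^{-1}(-,\mathbb{Z}/2)$ with $\mathrm{H}^3(-,\mathbb{Z}/2)$ for both $G$ and $H$. This identification commutes with corestriction, by the projection formula.

Both groups have even order. So both groups $\widehat{\mathrm{H}}^{-1}$ equal the module of coinvariants $\mathbb{Z}/2$, and the corestriction between them is the identity. Finally, $\epsilon^3$ generates $\mathrm{H}^3(H,\mathbb{Z}/2)$.
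\end{proof}

\begin{rem}
Let $X$ be a smooth projective curve over a finite field of order congruent to $1$ modulo $4$. Let $V$ be the local system given by a homomorphism $\rho:\pi_1(X)\rightarrow G$. Then $Z:=(V\setminus\{0\})/\{\pm1\}$ is finite \'etale over $X$, and $\rho^*c$ is the push-forward of the cube of the class $\epsilon\in\mathrm{H}^1(Z,\mathbb{Z}/2)$ of the double cover $V\setminus\{0\}\rightarrow Z$.

Since $-1$ is a square, $\epsilon^2$ is the first Chern class of the line bundle of odd functions on $Z$. The trace of $\epsilon^3$ is therefore the value of $\epsilon$ on the divisor of a rational odd function $\psi$. That value is
$$\sum_{z\text{ inert}}v_z(\psi)\pmod 2,$$
the sum being over the inert closed points of $Z$. So in the unramified geometric setting, the product in Proposition \ref{indep} is the trace of the pull-back of the nonzero class of $\mathrm{H}^3(G,\mathbb{Z}/2)$. This is the type of invariant which appears in \cite{AV23}. Over a number field, the local data of \S2.2 supply the trivializations needed at $p$ and at infinity.
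\end{rem}

\end{document}
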